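\documentclass[english]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\setcitestyle{round}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Margin}{\mathit{Margin}}

\begin{document}

\title{A Short Proof that Split Cycle Is Most Resolute}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holliday and Pacuit proved that Split Cycle is the most resolute collective choice rule satisfying six axioms for defeat. We give a short, self-contained proof. The original argument constructs a profile with rotationally symmetric ballots and matches its voters with those of the given election. We avoid both tasks by means of two observations: a defeat survives lowering any other positive margin by two, and a symmetry of the margins is a symmetry of the defeats, whatever the ballots may be. The proof uses only one direction of the axiom of Neutral Reversal.
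\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

When majorities prefer $a$ to $b$, $b$ to $c$, and $c$ to $a$, we cannot count all three victories as defeats and still have someone to elect. The Split Cycle rule (\citealt{HP2023}) decides which victories to count as follows.
\begin{itemize}
\item[] A majority victory is a defeat unless it is a weakest victory in some majority cycle.
\end{itemize}
Holliday and Pacuit \citeyearpar[Theorem 5.1]{HP2021} showed that no rule can count more. They proposed six axioms, among them a weakening of Arrow's \citeyearpar{Arrow1963} Independence of Irrelevant Alternatives called Coherent IIA. They then proved that Split Cycle satisfies the axioms, and that any defeat declared by a rule satisfying them is also declared by Split Cycle.

Their strategy, which we retain, is to carry a forbidden defeat into an election whose margin graph is a \textit{perfect cycle}: a single cycle through all candidates, with equal margins and no other edges. There symmetry spreads the defeat to every candidate. The labor lies in reaching that election. They enlarge the electorate to a calculated size, and they build a rotationally symmetric profile by a three-case assignment of ballots to voters that respects each voter's opinion of the two candidates at issue. They then count the voters used and give ballots to those left over, so that Coherent IIA can finally be applied.

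In this paper, we show that the construction can be dropped. Two facts, each proved in a few lines, take its place.
\begin{enumerate}
\item If $x$ defeats $y$, then we can lower any other positive even margin by two without losing the defeat. So we can wear the given election down until only a perfect cycle remains.
\item A relabeling of the candidates that preserves the margins also preserves the defeats. So it does not matter what the resulting ballots look like.
\end{enumerate}
The second fact also disposes of defeats that lack majority support, for which the original proof uses two further lemmas. In addition, we never remove a voter, so we need only half of one of the axioms.

The device behind the first fact, a pair of ballots that cancel except on one comparison, is due to McGarvey \citeyearpar{McGarvey1953} and also appears in the original construction. Brandt and Lederer \citeyearpar{BL2023} use such pairs to adjust margins one at a time, for rules assumed to depend only on margins. Our treatment of two-candidate elections is essentially that of May \citeyearpar{May1952}. Among later work on Split Cycle, Ding, Holliday, and Pacuit \citeyearpar{DHP2025a} add two axioms to obtain a characterization that does not mention resoluteness, and they also treat ballots with ties. Brandt and Dong \citeyearpar[Proposition 7]{BD2022} give a related characterization in which the input is a relation on the candidates together with an ordering of pairs, rather than a profile of ballots. In our setting, any dependence on margins alone has to be derived from the axioms.

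Section \ref{Prelim} fixes the framework, and Section \ref{SC} defines Split Cycle. Section \ref{Axioms} states the axioms and proves the two facts above. The theorem follows in Section \ref{Char}. No proof relies on a result from the literature.

\section{Profiles and collective choice rules}\label{Prelim}

We use the variable-election framework of \citealt{HP2021}, with an infinite supply of both voters and candidates.

\begin{definition}
A \textit{profile} $\bP$ has a nonempty finite set $V(\bP)$ of voters and a nonempty finite set $X(\bP)$ of candidates, and it gives each voter a \textit{ballot}, which is a strict linear order of $X(\bP)$. We write $\bP_{\mid Y}$ for the result of deleting all candidates outside $Y$, and $2\bP$ for the result of replacing every voter by two copies. For a permutation $\sigma$ of $X(\bP)$, we write $\sigma\bP$ for the result of replacing each candidate $a$ by $\sigma(a)$ on every ballot.
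\end{definition}

\begin{definition}
$\Margin_\bP(a,b)$ is the number of voters ranking $a$ above $b$ less the number ranking $b$ above $a$. The \textit{margin graph} $\M(\bP)$ has vertex set $X(\bP)$ and an edge $a\to b$ of weight $\Margin_\bP(a,b)$ whenever this number is positive. A \textit{majority cycle} is a simple directed cycle in $\M(\bP)$.
\end{definition}

Since ballots are linear, for distinct $a$ and $b$,
\begin{equation}\label{Count}
\mbox{the number of voters ranking $a$ above $b$ is }\tfrac12\big(|V(\bP)|+\Margin_\bP(a,b)\big).
\end{equation}

\begin{definition}
A \textit{variable-election collective choice rule} (VCCR) $f$ assigns to every profile $\bP$ an asymmetric relation $f(\bP)$ on $X(\bP)$. If $(x,y)\in f(\bP)$, we say that \textit{$x$ defeats $y$ in $\bP$} according to $f$. A member $g$ of a class of VCCRs is the \textit{most resolute} in that class if $f(\bP)\subseteq g(\bP)$ for every member $f$ and every profile $\bP$.
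\end{definition}

\section{Split Cycle}\label{SC}

Holliday and Pacuit define Split Cycle by means of thresholds.

\begin{definition}
Call an integer $n\geq 0$ \textit{clear} for $x$ and $y$ in $\bP$ if no majority cycle through both $x$ and $y$ has all of its margins greater than $n$. According to \textit{Split Cycle}, $x$ defeats $y$ in $\bP$ if $\Margin_\bP(x,y)$ exceeds the least clear integer.
\end{definition}

We will use their equivalent formulation from Section \ref{Intro}. Say that a majority cycle \textit{blocks} an edge if that edge belongs to the cycle and has the smallest margin in it, possibly tied with others.

\begin{lemma}\label{Block}
According to Split Cycle, $x$ defeats $y$ if and only if $x\to y$ and no majority cycle blocks this edge.
\end{lemma}

\begin{proof}
Both conditions require the margin $m$ of $x$ over $y$ to be positive, so assume that it is. Every integer above a clear one is clear. Hence $x$ fails to defeat $y$ just in case $m-1$ is not clear, i.e., some majority cycle through $x$ and $y$ has all margins at least $m$. A cycle blocking $x\to y$ is such a cycle. Conversely, given such a cycle, its stretch from $y$ to $x$ together with $x\to y$ forms a cycle blocking $x\to y$.
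\end{proof}

\section{Axioms}\label{Axioms}

\subsection{The six axioms}

The axioms of \citealt{HP2021} are the following conditions on a VCCR.

\begin{enumerate}
\item[A1.] Anonymity and Neutrality: permuting the ballots among the voters does not change the defeat relation (Anonymity); and for each permutation $\sigma$ of $X(\bP)$, $x$ defeats $y$ in $\bP$ just in case $\sigma(x)$ defeats $\sigma(y)$ in $\sigma\bP$ (Neutrality).\footnote{This is the form of Neutrality that Holliday and Pacuit give in a footnote and use in their proof. Their displayed statement mentions only the swap of the two candidates involved in the defeat, and the theorem would fail on that narrow reading. For fix candidates $a$ and $b$, and let the only defeat in any profile be that of the majority loser between $a$ and $b$ by the other, if both are present and not tied. This rule satisfies the narrow condition and all the other axioms. Yet unlike Split Cycle, it declares a defeat in a perfect cycle $a\to b\to c\to a$.}
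\item[A2.] Availability: no profile has all of its candidates defeated.
\item[A3.] (Upward) Homogeneity: every defeat in $\bP$ is a defeat in $2\bP$.
\item[A4.] Monotonicity (for two-candidate profiles): in a (two-candidate) profile, a defeat of $y$ by $x$ persists when one voter raises $x$ by one position.
\item[A5.] Neutral Reversal: adding two voters whose ballots are the reverse of each other neither destroys a defeat (Upward Neutral Reversal) nor creates one (Downward Neutral Reversal).
\item[A6.] Coherent IIA: a defeat of $y$ by $x$ in $\bP$ persists in any $\bP'$ such that $\bP'_{\mid\{x,y\}}=\bP_{\mid\{x,y\}}$ and $\M(\bP')$ results from $\M(\bP)$ by zero or more of the following operations: deleting a candidate other than $x$ and $y$; deleting, or lowering the weight of, an edge that does not join $x$ and $y$.
\end{enumerate}

\begin{proposition}\label{Sound}
Split Cycle satisfies A1--A6, including Monotonicity for any number of candidates.
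\end{proposition}

\begin{proof}
By Lemma \ref{Block}, Split Cycle is asymmetric and depends only on which edges are present and how their margins compare. This gives A1, A3, and A5. If every candidate were defeated, there would be a cycle of defeats. This would be a majority cycle blocking its own weakest edge, which gives A2.

For A4 and A6, let $x$ defeat $y$ in $\bP$, and let $\bP'$ arise from $\bP$ as in either axiom. The margin of $x$ over $y$ does not fall, and every edge of $\M(\bP')$ not leaving $x$ is an edge of $\M(\bP)$ of at least the same weight. So a cycle blocking $x\to y$ in $\bP'$ would also block it in $\bP$. Hence $x$ defeats $y$ in $\bP'$.
\end{proof}

\subsection{Lowering a margin}

Coherent IIA preserves a defeat when another margin falls, but the electorate may contain no voter who can lower that margin without disturbing others. Neutral Reversal supplies one.

\begin{lemma}\label{Lower}
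Assume Upward Neutral Reversal and Coherent IIA. Suppose $x$ defeats $y$ in $\bP$, $\{a,b\}\neq\{x,y\}$, and $\Margin_\bP(a,b)\geq 2$. Then $x$ defeats $y$ in some profile whose margin graph differs from $\M(\bP)$ only in that the margin of $a$ over $b$ is lower by $2$.
\end{lemma}

\begin{proof}
Add two voters with reversed ballots, one of whom ranks $a$ first and $b$ second. No margin changes, and $x$ still defeats $y$ by Upward Neutral Reversal. Now let that voter swap $a$ and $b$. This lowers or deletes the edge $a\to b$ and affects no other pairwise comparison, so $x$ still defeats $y$ by Coherent IIA.
\end{proof}

\subsection{Symmetries of the margins}

Anonymity and Neutrality make the defeats respect symmetries of the ballots. With Coherent IIA, a symmetry of the margins is enough.

\begin{lemma}\label{Symmetry}
Assume Anonymity, Neutrality, and Coherent IIA. Suppose $\sigma$ is a permutation of $X(\bP)$ with $\M(\sigma\bP)=\M(\bP)$. If $x$ defeats $y$ in $\bP$, then $\sigma(x)$ defeats $\sigma(y)$ in $\bP$.
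\end{lemma}

\begin{proof}
Let $u=\sigma(x)$ and $v=\sigma(y)$. By Neutrality, $u$ defeats $v$ in $\sigma\bP$. The profiles $\sigma\bP$ and $\bP$ have the same voters and the same margins, so by (\ref{Count}), equally many voters rank $u$ above $v$ in each. Hence we can permute the ballots of $\sigma\bP$ among the voters to obtain a profile $\bQ$ with $\bQ_{\mid\{u,v\}}=\bP_{\mid\{u,v\}}$. By Anonymity, $u$ defeats $v$ in $\bQ$. Since $\M(\bQ)=\M(\bP)$, Coherent IIA implies that $u$ defeats $v$ in $\bP$.
\end{proof}

\section{Characterization}\label{Char}

\begin{theorem}[\citealt{HP2021}]\label{Main}
Among the VCCRs satisfying A1--A6, Split Cycle is the most resolute.
\end{theorem}

\begin{proof}
Split Cycle satisfies the axioms by Proposition \ref{Sound}. Let $f$ be any VCCR satisfying them, and suppose $x$ defeats $y$ in $\bP$ according to $f$ but not according to Split Cycle. Both facts carry over to $2\bP$, by Homogeneity and Lemma \ref{Block} respectively, so we may assume that all margins in $\bP$ are even. Let $m=\Margin_\bP(x,y)$. From here on, defeat means defeat according to $f$. By Lemma \ref{Block}, there are two cases.

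Case 1: $m\leq 0$. Delete all candidates but $x$ and $y$, and let $|m|/2$ of the voters who rank $y$ above $x$ switch, so that the margin becomes $0$. By Coherent IIA and Monotonicity, $x$ still defeats $y$. Swapping $x$ and $y$ now preserves the margin graph, so $y$ defeats $x$ by Lemma \ref{Symmetry}. This contradicts asymmetry.

Case 2: $m>0$, and a majority cycle $\rho$ blocks $x\to y$. Delete all candidates outside $\rho$. By Coherent IIA, $x$ still defeats $y$. All margins are even, and those on $\rho$ are at least $m$. So by repeated use of Lemma \ref{Lower}, we can lower every edge on $\rho$ to $m$ and every other edge to $0$, while $x$ continues to defeat $y$. (The edge $x\to y$ already has weight $m$ and is never touched.) The margin graph is now a perfect cycle, so it is preserved by the permutation $\sigma$ sending each candidate to its successor on $\rho$. By repeated use of Lemma \ref{Symmetry}, $\sigma^j(x)$ defeats $\sigma^j(y)$ for all $j\geq 0$. Since every candidate is of the form $\sigma^j(y)$, this contradicts Availability.
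\end{proof}

\begin{example}
Suppose a VCCR satisfying the axioms says that $x$ defeats $y$ in a profile with the margin graph on the left.
\begin{center}
\begin{tikzpicture}[cand/.style={circle,draw,minimum width=0.25in}]
\node[cand] (x) at (0,2) {$x$};
\node[cand] (y) at (2.5,2) {$y$};
\node[cand] (z) at (2.5,0) {$z$};
\node[cand] (w) at (0,0) {$w$};
\path[->,draw,thick] (x) to node[fill=white] {$2$} (y);
\path[->,draw,thick] (y) to node[fill=white] {$4$} (z);
\path[->,draw,thick] (z) to node[fill=white] {$2$} (w);
\path[->,draw,thick] (w) to node[fill=white] {$2$} (x);
\path[->,draw,thick] (y) to node[fill=white] {$2$} (w);
\node[cand] (x2) at (6,2) {$x$};
\node[cand] (y2) at (8.5,2) {$y$};
\node[cand] (z2) at (8.5,0) {$z$};
\node[cand] (w2) at (6,0) {$w$};
\path[->,draw,thick] (x2) to node[fill=white] {$2$} (y2);
\path[->,draw,thick] (y2) to node[fill=white] {$2$} (z2);
\path[->,draw,thick] (z2) to node[fill=white] {$2$} (w2);
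\path[->,draw,thick] (w2) to node[fill=white] {$2$} (x2);
\end{tikzpicture}
\end{center}
Take $\rho$ to be the outer cycle. Add the ballots $yzwx$ and $xwzy$, and change the first to $zywx$. Then add $ywxz$ and $zxwy$, and change the first to $wyxz$. The defeat survives, and the margin graph is now the one on the right. The ballots need have no symmetry at all, but Lemma \ref{Symmetry} still carries the defeat around the square.
\end{example}

\begin{remark}\label{Upward}
The proof never invokes Downward Neutral Reversal, which the original proof uses for its leftover voters. Thus, Theorem \ref{Main} remains true with Upward Neutral Reversal in place of A5. This strictly enlarges the class of rules covered. For example, consider the VCCR that agrees with Split Cycle when there are at least three voters and otherwise declares no defeats. It satisfies the weakened axioms. But it violates A5, since adding a reversed pair to a profile with one voter and two candidates creates a defeat.
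\end{remark}

\section{Conclusion}

The theorem of Holliday and Pacuit comes down to two uses of Coherent IIA. Together with Upward Neutral Reversal, it lets us lower margins one at a time. Together with Anonymity and Neutrality, it turns symmetries of the margins into symmetries of the defeats. Any defeat that Split Cycle rejects can then be moved into a two-candidate tie or a perfect cycle, where no defeat is possible.

\end{document}
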